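\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\s}{\subseteq}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\Prob}{Prob}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainA}{Theorem~\ref{t:cantor}}
\newtheorem*{mainB}{Theorem~\ref{t:singular}}
\newtheorem*{mainC}{Theorem~\ref{t:reflection}}

\title{On translates of singular measures and reflection of non-measurability}
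\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a Borel probability measure $\mu$ on the real line \emph{reflecting} if every set that is not Lebesgue null has a translate that is not $\mu$-null. The open half of Problem FC on Fremlin's list asks whether the Cantor measure can be reflecting, and Elekes and Stepr\=ans asked whether any atomless singular measure can. We settle both questions.

The first answer is negative in $ZFC$: there is a set of full outer measure that meets every translate of the Cantor set in at most two points.

The second answer is positive. We build a model in which the translates of a single measure, living on a null Cantor set, detect every non-null set and every non-measurable set. We also determine all reflecting measures of this model.

The main tool is a measure counterpart of the simultaneous reflection theorem of Elekes and P\'alfy. It applies to every random measure whose moment measures are absolutely continuous.

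Two further consequences hold in the same model. Perfectly null sets are universally null, and a function on the plane is measurable as soon as it is measurable along the graph of every real entire function.
\end{abstract}

\tableofcontents

\section{Introduction}

If a Borel set $X\s\R$ has positive Lebesgue measure and $\mu$ is a Borel probability measure, then by Fubini's theorem some translate of $X$ has positive $\mu$-measure. This observation underlies the notion of a Haar null set. We study whether it remains true for arbitrary sets $X$.

\begin{definition}
A Borel probability measure $\mu$ on $\R$ is \emph{reflecting} if for every $X\s\R$ of positive Lebesgue outer measure there is $t\in\R$ with $\mu^*(X+t)>0$.
\end{definition}

A measure with an atom, or with a nonzero absolutely continuous part, is easily seen to be reflecting. So only atomless singular measures are of interest. Under the Continuum Hypothesis ($CH$) none of these is reflecting, since every translate of a Sierpi\'nski set meets every Lebesgue null set in a countable set. This leads to two questions. The first is the remaining half of Problem FC on Fremlin's list \cite{Fr}, see \cite[Problems 1.9 and 1.14]{ES}. The second is \cite[Problem 1.15]{ES}.

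\begin{question}[Fremlin]\label{q:1}
Is it consistent that the coin tossing measure on the middle-thirds Cantor set is reflecting?
\end{question}

\begin{question}[Elekes--Stepr\=ans]\label{q:2}
Is it consistent that some atomless singular measure is reflecting?
\end{question}

Our first main result answers Question \ref{q:1} in the negative.

\begin{mainA}
There is a set $X\s\R$ of full Lebesgue outer measure that meets every translate of the middle-thirds Cantor set in at most two points.
\end{mainA}

Our second main result answers Question \ref{q:2} in the positive. In Section \ref{s:reflection} we define a proper forcing $\Q$. The \emph{$\Q$-model} is obtained from a model of $CH$ by iterating $\Q$ with countable support $\omega_2$ times.

\begin{definition}
A measure $\mu$ on $\R$ has \emph{absolutely continuous differences} if for every $k\ge1$ the image of the product measure $\mu^{k+1}$ under the map
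\[
\Delta_k(y_0,\dots,y_k)=(y_1-y_0,\dots,y_k-y_0)
\]
is absolutely continuous with respect to Lebesgue measure on $\R^k$.
\end{definition}

\begin{mainB}
The following hold in the $\Q$-model.
\begin{enumerate}[label=(\arabic*)]
\item There is an atomless probability measure $\mu$, carried by a Lebesgue null Cantor set, such that a set $X\s\R$ is Lebesgue null (respectively, Lebesgue measurable) if and only if $X+t$ is $\mu$-null (respectively, $\mu$-measurable) for almost every $t$. In particular, $\mu$ is reflecting.
\item An atomless probability measure on $\R$ is reflecting if and only if its restriction to some Borel set of positive measure has absolutely continuous differences.
\end{enumerate}
\end{mainB}

This rests on a reflection principle in which translations play no role.

\begin{definition}
A \emph{random measure} on a Polish space $Y$ is a family $(\mu_t)_{t\in T}$ of Borel probability measures on $Y$, where $T$ is a Polish space equipped with a Borel probability measure $\nu$, and $t\mapsto\mu_t$ is Borel. Its \emph{$k$-th moment measure} is $\int\mu_t^k\,d\nu(t)$, a measure on $Y^k$. For a measure $\theta$ on $Y$, the random measure is \emph{$\theta$-smooth} if its $k$-th moment measure is absolutely continuous with respect to $\theta^k$ for every $k\ge1$.
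\end{definition}

\begin{mainC}
The following holds in the $\Q$-model. Let $\theta$ be an atomless probability measure on a Polish space $Y$, let $(\mu_t)_{t\in T}$ be a $\theta$-smooth random measure, and let $\mathcal A$ be a family of at most $\omega_1$ sets of full outer $\theta$-measure. Then every Borel subset of $T$ of positive measure contains a point $t$ such that all members of $\mathcal A$ have full outer $\mu_t$-measure.
\end{mainC}

The plan of the proof is the one by which Elekes and P\'alfy \cite[Sections 8 and 9]{EP}, building on Bartoszy\'nski \cite{Ba}, reflect the failure of the property of Baire into a Cantor set. The reflecting object is added generically. One shows that the set $R_p$ of old points that can be forced into a given large subset of this object contains a large Borel set, so that $R_p$ meets every old set that is large everywhere. After iterating, this is applied to a set and its complement at the same time.

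What is new is the forcing. Its conditions are compact sets of measures, and two analytic arguments replace the combinatorics of Miller trees. Fusion is carried out by the Hahn--Banach theorem, and the largeness of $R_p$ comes from conditioning a random measure on a point sampled from it.

Sections \ref{s:perfect} and \ref{s:concluding} contain two more applications of Theorem \ref{t:reflection}, and Section \ref{s:open} lists some questions that we could not answer.

\section{Notations and preliminaries}

Our general references are \cite{Ke} and \cite{BJ}. Apart from Lebesgue measure, a \emph{measure} is a finite positive Borel measure on a Polish space. We write $\mu^k$ for the $k$-fold product of $\mu$, $\mu|B$ for its restriction to $B$, $\mu^*$ for its outer measure, $\ll$ for absolute continuity and $\|\cdot\|$ for the total variation norm. The probability measures on $Y$ with the weak topology form a Polish space $\Prob(Y)$, which is compact if $Y$ is. The sections of $D\s Y\times Z$ are denoted by $D_y$ and $D^z$.

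The coin tossing measure on $2^\omega$ is denoted by $\lambda$. The standard Gaussian measure on $\R$ is denoted by $\gamma$; it has the same null sets as Lebesgue measure. We write $\T=\R/\Z$.

A set is \emph{$\mu$-measurable} if it is measurable for the completion of $\mu$. It is \emph{$\mu$-full} if it has full outer measure, that is, if it meets every Borel set (equivalently, every compact set) of positive $\mu$-measure. We will use the following well-known lemma.

\begin{lemma}\label{l:product}
Let $\mu_n$ be finitely or countably many probability measures, and let $A_n$ be $\mu_n$-full. Then $\prod_nA_n$ is full for the product measure.
\end{lemma}

\begin{proof}
Let $F$ be a compact set of positive measure. By Fubini's theorem we can successively pick $a_n\in A_n$ so that each section $F_{a_0,\dots,a_n}$ has positive measure. Since $F$ is closed, $(a_n)_n\in F$.
\end{proof}

Next we recall how outer measure is preserved in iterations. Let $\Omega$ be the countable discrete space of clopen subsets of $2^\omega$, and let
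\[
\cC=\{f\in\Omega^\omega : \lambda(f(j))\le2^{-j}\text{ for every }j\}.
\]
Write $f\sqsubseteq_nx$ if $x\notin f(j)$ for all $j\ge n$, and $f\sqsubseteq x$ if this holds for some $n$. Let $N$ be a countable elementary submodel of a large $H(\chi)$. A point $x\in2^\omega$ is \emph{random over $N$} if it avoids every $\lambda$-null Borel set in $N$, equivalently, if $f\sqsubseteq x$ for all $f\in\cC\cap N$.

\begin{definition}\label{d:preserve}
A forcing $\mathbb P$ \emph{preserves $\sqsubseteq$} if the following holds for every $N$ as above with $\mathbb P\in N$ and every $x$ random over $N$. Suppose that $\dot f_i\in N$ $(i<r)$ are finitely many names for elements of $\cC$, that $\langle p_m:m\in\omega\rangle\in N$ is a decreasing sequence of conditions with $p_m\Vdash\dot f_i\rs m=f_i^*\rs m$, and that $f_i^*\sqsubseteq_{n_i}x$ for $i<r$. Then there is an $N$-generic $q\le p_0$ forcing that $\dot f_i\sqsubseteq_{n_i}x$ for $i<r$, and that $f\sqsubseteq x$ for all $f\in\cC\cap N[\dot G]$.
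\end{definition}

\begin{fact}[Judah--Shelah \cite{JS}; see \cite{Go} or {\cite[Sections 6.1 and 6.3]{BJ}}]\label{f:preserve}
A countable support iteration of forcings that preserve $\sqsubseteq$ also preserves $\sqsubseteq$. Every forcing that preserves $\sqsubseteq$ is proper, and $\lambda$-full sets of the ground model remain $\lambda$-full in its extensions.
\end{fact}

Measures, Borel sets and Borel functions are identified with their codes, and are reinterpreted in extensions. All other sets of reals keep their elements.

\section{A brief historical overview of reflection results}

On the category side, Bartoszy\'nski \cite{Ba} and Burke and Miller \cite{BM} proved it consistent that every nonmeager set is nonmeager in a nowhere dense Cantor set. Bartoszy\'nski's aim was the consistency of the statement that perfectly meager sets are universally meager. Ciesielski and Shelah \cite{CS} obtained reflection into graphs of homeomorphisms. Elekes and Stepr\=ans \cite{ES} obtained reflection into the translates of one fixed Cantor set in the group $\prod_m\Z_{m+3}$. Recently Elekes and P\'alfy \cite{EP} showed that in the Miller model $\omega_1$ many everywhere nonmeager sets can be reflected into a common Cantor set.

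On the measure side, the closest earlier work is that of Ros\l anowski and Shelah \cite{RS}. Using their measured creatures, they proved it consistent that a function $F$ on the plane is measurable whenever $s\mapsto F(s,h(s))$ is measurable for every continuous $h$. The paper \cite{BM} also contains a measure version of its main theorem. In these results the reflecting measure is not a translate of a measure fixed in advance.

Problem FC originally had two halves. The first asked whether a set must be Lebesgue null if all its translates are null for some probability measure. Elekes and Stepr\=ans \cite{ES} refuted this in $ZFC$, by showing that no atomless measure on a Cantor set of packing dimension less than $1/2$ is reflecting. The middle-thirds set has dimension $\log2/\log3>1/2$. For it they obtained counterexamples only from additional hypotheses, such as $\mathrm{cov}(\mathcal N)=\mathrm{cof}(\mathcal N)$ or $\mathrm{non}(\mathcal N)=\mathfrak c$. We know of no later progress on Questions \ref{q:1} and \ref{q:2}.

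Some of our ingredients have a history of their own. Section \ref{s:cantor} uses the non-measurability of ultrafilters, which goes back to Sierpi\'nski \cite{Si} and was developed by Talagrand \cite{Ta}. Category analogues of the set built there follow from the free set theorems of Banakh, Medini and Zdomskyy \cite{BZ,MZ}. Forcing with the sets that are positive for some member of a family of measures is one of the themes of Zapletal's book \cite{Za}. Finally, Riesz products were used by Hewitt and Zuckerman \cite{HZ} to produce singular measures with absolutely continuous convolution squares.

\section{The Cantor measure is not reflecting}\label{s:cantor}

In this section we work in $ZFC$, and $C$ denotes the middle-thirds Cantor set.

\begin{theorem}\label{t:cantor}
There is a set $X\s\R$ of full Lebesgue outer measure that meets every translate of the middle-thirds Cantor set in at most two points.
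\end{theorem}

The number two is optimal, because $C-C=[-1,1]$.

\subsection{Auxiliary lemmas}

Fix a free ultrafilter $\mathcal U$ on $\omega$, and a partition of $\omega$ into intervals $I_{n,j}$ $(n\ge1,\ j\in\omega)$ with $|I_{n,j}|=n$. For $x\in\R$ write the fractional part of $x$ as $\sum_{i\in\omega}d_i3^{-i-1}$ with $d_i\in\{0,1,2\}$, using the terminating expansion when there is a choice. Let $x_{n,j}\in3^n$ be the word formed by the digits $d_i$ with $i\in I_{n,j}$. For $m\in\prod_{n\ge1}3^n$ put
\[
E_m=\{x\in\R : \{j: x_{n,j}=m(n)\}\in\mathcal U\text{ for every }n\ge1\}.
\]

\begin{lemma}\label{l:Em}
Every $E_m$ has full Lebesgue outer measure.
\end{lemma}

\begin{proof}
Give $(3^n)^\omega$ the product of the uniform measures, and for $w\in3^n$ let $H_w$ be the set of sequences whose $\mathcal U$-limit is $w$. The finitely many sets $H_w$ cover the space, and are carried to one another by measure preserving maps. Hence none of them is null.

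Suppose that a Borel set of positive measure is disjoint from $H_w$. Its closure under finite changes is still disjoint from $H_w$, and has measure one by the zero-one law. This is impossible, so $H_w$ is full.

By Lemma \ref{l:product}, the set $\prod_nH_{m(n)}$ is full in $\prod_n(3^n)^\omega$. On each interval $[l,l+1)$ with $l\in\Z$, the map $x\mapsto(x_{n,j})_{n,j}$ is a measure preserving Borel isomorphism onto a co-countable subset of this space. The lemma follows.
\end{proof}

\begin{lemma}\label{l:orbits}
There is a set $X\s\R$ of full Lebesgue outer measure such that for all distinct $x_1,\dots,x_r\in X$ the points $(3^kx_1,\dots,3^kx_r)$, $k\in\omega$, are dense in $\T^r$.
\end{lemma}

\begin{proof}
By the Hewitt--Marczewski--Pondiczery theorem, the space $(3^\omega)^{\mathfrak c}$ is separable. Let $(e_n)_{n\ge1}$ list a countable dense subset of it, with each point repeated infinitely often. For $\alpha<\mathfrak c$ put $m_\alpha(n)=e_n(\alpha)\rs n$. Enumerate the Borel sets of positive Lebesgue measure as $\{B_\alpha:\alpha<\mathfrak c\}$, and use Lemma \ref{l:Em} to pick $z^\alpha\in B_\alpha\cap E_{m_\alpha}$. Then $X=\{z^\alpha:\alpha<\mathfrak c\}$ has full outer measure.

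Let $\alpha_1,\dots,\alpha_r$ be distinct, and let $w_1,\dots,w_r$ be finite ternary words. There is $n\ge\max_i|w_i|$ such that $e_n(\alpha_i)$ extends $w_i$ for each $i$, and then so does $m_{\alpha_i}(n)$. Since $\mathcal U$ is a filter, there is a single $j$ with $z^{\alpha_i}_{n,j}=m_{\alpha_i}(n)$ for all $i$. For $k=\min I_{n,j}$, the expansion of the fractional part of $3^kz^{\alpha_i}$ begins with $w_i$ for each $i$. This gives the density.
\end{proof}

\subsection{Proof of Theorem \ref{t:cantor}}

\begin{proof}
The compact set $F=\Delta_2(C^3)$ can be covered by $8^n$ squares of side $2\cdot3^{-n}$ for every $n$. So it is null, and its image in $\T^2$ is a proper closed subset.

Let $X$ be as in Lemma \ref{l:orbits}, and suppose that $x_0,x_1,x_2\in X\cap(C+t)$ are distinct. As $3C\s C+\Z$, we have $3^k(x_i-t)\in C+\Z$ for all $i$ and $k$. Therefore
\[
(3^kx_1-3^kx_0,\ 3^kx_2-3^kx_0)\in F+\Z^2\qquad(k\in\omega).
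\]
By Lemma \ref{l:orbits} these points are dense in $\T^2$, a contradiction.
\end{proof}

\section{Simultaneous reflection of full outer measure}\label{s:reflection}

This section is devoted to the reflection principle.

\begin{theorem}\label{t:reflection}
The following holds in the $\Q$-model. Let $\theta$ be an atomless probability measure on a Polish space $Y$, let $(\mu_t)_{t\in T}$ be a $\theta$-smooth random measure, and let $\mathcal A$ be a family of at most $\omega_1$ sets of full outer $\theta$-measure. Then every Borel subset of $T$ of positive measure contains a point $t$ such that all members of $\mathcal A$ have full outer $\mu_t$-measure.
\end{theorem}

\subsection{A single step in the iteration}

Let $\cP=\Prob(2^\omega)$. For a measure $\nu$ on $\cP$ and $k\in\omega$ put
\[
\nu^{(k)}=\int\mu^k\,d\nu(\mu),
\]
so that $\nu^{(0)}$ is the total mass of $\nu$. If $k\le l$, then $\nu^{(k)}$ is a marginal of $\nu^{(l)}$. Hence
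\begin{equation}\label{e:marginal}
\|\nu^{(k)}-\rho^{(k)}\|\le\|\nu^{(l)}-\rho^{(l)}\|\qquad(k\le l).
\end{equation}

We call $\nu$ \emph{smooth} if $\nu^{(k)}\ll\lambda^k$ for every $k\ge1$. Restrictions and finite positive combinations of smooth measures are smooth. Smoothness is absolute between transitive models, since the $\varepsilon$-$\delta$ form of absolute continuity needs to be checked only on clopen sets. A Borel set $B\s\cP$ is \emph{positive} if $\nu(B)>0$ for some smooth $\nu$.

\begin{definition}
The forcing $\Q$ consists of the positive compact subsets of $\cP$, ordered by inclusion.
\end{definition}

Every positive Borel set contains a condition, and every condition carries a smooth probability measure. If finitely many conditions cover a condition $K$, then they are predense below $K$. The conditions of small diameter are dense. So, by compactness, the members of a generic filter have exactly one common point, the \emph{generic measure} $\dot\mu$.

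\begin{theorem}\label{t:onestep}
If $A\s2^\omega$ is $\lambda$-full in the ground model, then $\Q$ forces that $A$ is $\dot\mu$-full.
\end{theorem}

\begin{proof}
Otherwise there are a condition $p$, a rational $\varepsilon>0$ and a name $\dot F$ for a compact set such that $p$ forces $\dot\mu(\dot F)\ge\varepsilon$ and $\dot F\cap A=\emptyset$. In the ground model let
\begin{equation}\label{e:Rp}
R_p=\{x\in2^\omega : \exists q\le p\ \ q\Vdash x\in\dot F\}.
\end{equation}
Lemma \ref{l:Rp} below shows that $R_p$ contains a Borel set of positive $\lambda$-measure. So there is $x\in A\cap R_p$. A condition witnessing $x\in R_p$ then forces $x\in\dot F\cap A$, a contradiction.
\end{proof}

\subsection{Fusion and continuous reading of names}

We begin with a way of taking limits inside the class of smooth measures.

\begin{lemma}\label{l:limit}
Let $K_0\supseteq K_1\supseteq\cdots$ be compact subsets of $\cP$, and let $\rho_n$ be a smooth measure carried by $K_n$. Suppose that $\sum_n\|\rho_{n+1}^{(n)}-\rho_n^{(n)}\|<\infty$. Then a subsequence of $(\rho_n)$ converges weakly to a smooth measure $\rho$ that is carried by $\bigcap_nK_n$, and $\|\rho\|=\lim_n\|\rho_n\|$.
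\end{lemma}

\begin{proof}
By \eqref{e:marginal}, for each $k$ the sequence $(\rho_n^{(k)})_n$ converges in norm, and its limit is absolutely continuous. In particular the total masses converge. So a subsequence of $(\rho_n)$ has a weak limit $\rho$, which is carried by every $K_n$.

For continuous $\varphi$ the function $\mu\mapsto\int\varphi\,d\mu^k$ is continuous on $\cP$. Thus the map $\nu\mapsto\nu^{(k)}$ is weakly continuous, and $\rho^{(k)}=\lim_n\rho_n^{(k)}\ll\lambda^k$.
\end{proof}

For the preservation of outer measure we will need approximations that respect a side condition. Let $K\s\cP$ be compact. A set $D\s K\times2^\omega$ is \emph{regular over $K$} if it is closed and the map $\mu\mapsto\mathbf 1_{D_\mu}$ is continuous from $K$ to $L^1(\lambda)$. The set $K\times2^\omega$ is an example. For such a $D$ and a measure $\nu$ carried by $K$, define a measure on $2^\omega\times(2^\omega)^k$ by
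\[
\nu^{(k,D)}=\int(\lambda|D_\mu)\otimes\mu^k\,d\nu(\mu).
\]
The map $\nu\mapsto\nu^{(k,D)}$ is linear and does not increase the norm. It is weakly continuous by the regularity of $D$. Moreover $\nu^{(k,D)}\le\lambda\otimes\nu^{(k)}$, so $\nu^{(k,D)}\ll\lambda^{k+1}$ if $\nu$ is smooth.

\begin{lemma}\label{l:HB}
Let $\nu$ be a smooth probability measure carried by $K\in\Q$, let $D$ be regular over $K$, let $E\s\Q$ be dense open, and let $k,l\in\omega$ and $\varepsilon>0$. Then there are pairwise disjoint $L_1,\dots,L_n\in E$ contained in $K$, and a smooth probability measure $\rho$ carried by their union, such that
\[
\|\rho^{(k,D)}-\nu^{(k,D)}\|+\|\rho^{(l)}-\nu^{(l)}\|<\varepsilon.
\]
\end{lemma}

\begin{proof}
At first we ignore disjointness. Let $\mathcal S$ be the set of smooth probability measures that are carried by a finite union of members of $E$ contained in $K$. This set is nonempty and convex. For smooth $\rho$ carried by $K$, regard $\Lambda(\rho)=(\rho^{(k,D)},\rho^{(l)})$ as an element of $L^1(\lambda^{k+1})\oplus L^1(\lambda^l)$. We have to show that $\Lambda(\nu)$ is in the closure of the convex set $\Lambda(\mathcal S)$.

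Suppose not. By the Hahn--Banach theorem there are bounded Borel functions $g_1,g_2$ and $c\in\R$ such that the bounded Borel function
\[
h(\mu)=\int g_1\,d\big((\lambda|D_\mu)\otimes\mu^k\big)+\int g_2\,d\mu^l\qquad(\mu\in K)
\]
satisfies $\int h\,d\nu>c$ and $\int h\,d\rho\le c$ for all $\rho\in\mathcal S$. The set $\{\mu\in K:h(\mu)>c\}$ has positive $\nu$-measure. So it contains a condition, and hence a member $L$ of $E$. Any smooth probability measure $\rho$ carried by $L$ belongs to $\mathcal S$ and satisfies $\int h\,d\rho>c$, a contradiction.

Now let $\rho\in\mathcal S$ satisfy the required inequality and be carried by $L_1\cup\dots\cup L_n$, where $L_i\in E$ and $L_i\s K$. Choose compact sets $L_i'\s L_i\setminus\bigcup_{j<i}L_j$ whose union has $\rho$-measure very close to $1$, and discard those that are $\rho$-null. The remaining ones belong to $E$, since $E$ is open. The normalized restriction of $\rho$ to their union is close to $\rho$ in norm, so it still satisfies the inequality.
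\end{proof}

Let $\dot f$ be a name for an element of $\Omega^\omega$. We say that a condition $K$ \emph{reads $\dot f$ by $f$} if $f:K\to\Omega^\omega$ is continuous, $K\Vdash\dot f=f(\dot\mu)$, and for all $\mu\in K$ and $j\in\omega$ some condition forces $\dot f(j)=f(\mu)(j)$. The last clause ensures that $f$ maps into $\cC$ whenever $\dot f$ is a name for an element of $\cC$.

\begin{lemma}\label{l:fusion}
Let $K,\nu,D,E,k,\varepsilon$ be as in Lemma \ref{l:HB}, and let $\dot f$ be a name for an element of $\Omega^\omega$. Then there are $K'\le K$ and a smooth probability measure $\rho$ carried by $K'$ such that $K'$ reads $\dot f$, $K'$ is covered by finitely many members of $E$, and $\|\rho^{(k,D)}-\nu^{(k,D)}\|\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $E_j$ be the dense open set of those members of $E$ that decide $\dot f(j)$. Put $K_0=K$ and $\rho_0=\nu$. By Lemma \ref{l:HB}, choose recursively a set $K_{j+1}\s K_j$ that is a finite disjoint union of members of $E_j$, and a smooth probability measure $\rho_{j+1}$ carried by it, with
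\[
\|\rho_{j+1}^{(k,D)}-\rho_j^{(k,D)}\|+\|\rho_{j+1}^{(j)}-\rho_j^{(j)}\|<\varepsilon2^{-j-1}.
\]
Let $\rho$ be given by Lemma \ref{l:limit}. It is a smooth probability measure carried by $K'=\bigcap_jK_j$, so $K'$ is a condition. The measure $\rho^{(k,D)}$ is a weak limit of measures within $\varepsilon$ of $\nu^{(k,D)}$, so it is itself within $\varepsilon$ of $\nu^{(k,D)}$.

For $\mu\in K'$ let $f(\mu)(j)$ be the value of $\dot f(j)$ decided by the piece of $K_{j+1}$ that contains $\mu$. The pieces are compact and pairwise disjoint, so $f$ is continuous. They are predense below $K'$, and each of them forces that it contains $\dot\mu$. Hence $K'\Vdash\dot f=f(\dot\mu)$.
\end{proof}

\subsection{\texorpdfstring{$R_p$}{Rp} has positive inner measure}

Let $\nu$ be a probability measure on $\cP$. Choose $\mu$ according to $\nu$, and then a point $x$ according to $\mu$. The law of $x$ is $\nu^{(1)}$. Let $\nu_x$ be the conditional law of $\mu$ given $x$, known in probability as a Palm distribution. Thus $x\mapsto\nu_x$ is Borel, and for every nonnegative Borel function $\varphi$ we have
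\begin{equation}\label{e:palm}
\iint\varphi(\mu,x)\,d\mu(x)\,d\nu(\mu)=\iint\varphi(\mu,x)\,d\nu_x(\mu)\,d\nu^{(1)}(x),
\end{equation}
see \cite[17.35]{Ke}. The next lemma is the reason for controlling all moment measures.

\begin{lemma}\label{l:palm}
If $\nu$ is smooth, then $\nu_x$ is smooth for $\nu^{(1)}$-almost every $x$.
\end{lemma}

\begin{proof}
Fix $k\ge1$. For Borel sets $B\s2^\omega$ and $B'\s(2^\omega)^k$, apply \eqref{e:palm} to $\varphi(\mu,x)=\mathbf 1_B(x)\mu^k(B')$. We obtain
\[
\nu^{(k+1)}(B\times B')=\int_B\nu_x^{(k)}(B')\,d\nu^{(1)}(x).
\]
So $x\mapsto\nu_x^{(k)}$ disintegrates $\nu^{(k+1)}$ over its first coordinate. But $\nu^{(k+1)}$ has a Borel density $g$ with respect to $\lambda^{k+1}$, and normalizing the measures $g(x,\cdot)\lambda^k$ gives another disintegration. By uniqueness, $\nu_x^{(k)}\ll\lambda^k$ for $\nu^{(1)}$-almost every $x$.
\end{proof}

\begin{lemma}\label{l:Rp}
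Suppose that $p$ forces that $\dot F$ is compact and $\dot\mu(\dot F)\ge\varepsilon$, where $\varepsilon>0$ is rational. Then the set $R_p$ defined in \eqref{e:Rp} contains a Borel set of positive $\lambda$-measure.
\end{lemma}

\begin{proof}
Let $\dot f$ name a sequence of clopen sets such that $p\Vdash\dot F=\bigcap_j\dot f(j)$. By Lemma \ref{l:fusion}, some $K\le p$ reads $\dot f$ by a function $f$. Let $\nu$ be a smooth probability measure carried by $K$, and consider the closed set
\[
D=\{(\mu,x)\in K\times2^\omega : x\in f(\mu)(j)\text{ for every }j\}.
\]
Then $K\Vdash\dot F=D_{\dot\mu}$.

The Borel set $\{\mu\in K:\mu(D_\mu)<\varepsilon\}$ is $\nu$-null. Indeed, otherwise it would contain a condition, which by $\mathbf\Pi^1_1$-absoluteness would force $\dot\mu(\dot F)<\varepsilon$. So \eqref{e:palm} gives
\[
\int\nu_x(D^x)\,d\nu^{(1)}(x)=\int\mu(D_\mu)\,d\nu(\mu)\ge\varepsilon.
\]
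By Lemma \ref{l:palm} there is a Borel set $B$ with $\nu^{(1)}(B)>0$ such that, for all $x\in B$, the measure $\nu_x$ is smooth and $\nu_x(D^x)>0$. As $\nu^{(1)}\ll\lambda$, we have $\lambda(B)>0$.

For $x\in B$ the compact set $D^x\s K$ is positive, so it is a condition. It forces $(\dot\mu,x)\in D$, that is, $x\in\dot F$. Hence $B\s R_p$.
\end{proof}

The proof of Theorem \ref{t:onestep} is now complete.

\subsection{Preservation of outer measure}

\begin{lemma}\label{l:preserve}
The forcing $\Q$ preserves $\sqsubseteq$. In particular, it is proper.
\end{lemma}

\begin{proof}
We start with two observations. First, if $K$ is compact and $f:K\to\cC$ is continuous, then
\[
D(f,m)=\{(\mu,y)\in K\times2^\omega : f(\mu)\sqsubseteq_my\}
\]
is regular over $K$, and $\lambda(D(f,m)_\mu)\ge1-2^{1-m}$ for all $\mu\in K$. Both facts follow from the bound $\lambda(f(\mu)(j))\le2^{-j}$. Regularity is preserved by finite intersections and by passing to smaller compact sets $K$.

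Second, Fubini's theorem gives $\nu^{(k,D)}=\int\delta_y\otimes(\nu|D^y)^{(k)}\,d\lambda(y)$. Consequently
\begin{equation}\label{e:norm}
\|\rho^{(k,D')}-\nu^{(k,D)}\|=\int\big\|(\rho|D'^{\,y})^{(k)}-(\nu|D^y)^{(k)}\big\|\,d\lambda(y).
\end{equation}
Here the integrand is Borel, because the norm can be computed from clopen sets.

Now fix $N$, $x$, $\dot f_i$, $f_i^*$, $n_i$ $(i<r)$ and $\langle p_m\rangle$ as in Definition \ref{d:preserve}. A \emph{stage} is a triple $(K,\nu,D)\in N$ such that $\nu$ is a smooth probability measure carried by $K\in\Q$, the set $D$ is regular over $K$, and $\nu(D^x)>0$. In this case $D^x$ is a condition below $K$, although it need not belong to $N$.

\begin{claim}\label{c:start}
There is a stage $(K,\nu,D)$ such that $K\le p_0$ and $D^x$ forces $\dot f_i\sqsubseteq_{n_i}x$ for all $i<r$.
\end{claim}

\begin{proof}
Inside $N$, choose for each $m$ a condition $K_m\le p_m$ that reads each $\dot f_i$ by a function $f_{i,m}$, and a smooth probability measure $\nu_m$ carried by $K_m$. Let $D_m=(K_m\times2^\omega)\cap\bigcap_{i<r}D(f_{i,m},m)$. By Fubini's theorem, the Borel set $\{y:\nu_m(D_m^y)=0\}$ has measure at most $r2^{1-m}$. The intersection of these sets is null and belongs to $N$. So $\nu_m(D_m^x)>0$ for some $m$.

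The condition $D_m^x$ forces $x\notin\dot f_i(j)$ for all $j\ge m$. For $n_i\le j<m$ it forces $\dot f_i(j)=f_i^*(j)$, and this set does not contain $x$ either.
\end{proof}

\begin{claim}\label{c:step}
Let $(K,\nu,D)$ be a stage, let $E\in N$ be dense open, let $\dot g\in N$ be a name for an element of $\cC$, and let $k\in\omega$ and $\varepsilon>0$. Then there is a stage $(K',\nu',D')$ with $K'\s K$ and $D'\s D$ such that $K'$ is covered by finitely many members of $E\cap N$, the condition $D'^{\,x}$ forces $\dot g\sqsubseteq x$, and
\[
\big\|(\nu'|D'^{\,x})^{(k)}-(\nu|D^x)^{(k)}\big\|<\varepsilon.
\]
\end{claim}

\begin{proof}
Inside $N$, apply Lemma \ref{l:fusion} once for each $m$. We get $K_m\le K$ that reads $\dot g$ by a function $g_m$ and is covered by finitely many members of $E$, and a smooth probability measure $\nu_m$ carried by $K_m$ with $\|\nu_m^{(k,D)}-\nu^{(k,D)}\|\le2^{-m}$. Let $D_m=D\cap D(g_m,m)$, which is regular over $K_m$. Then $\|\nu_m^{(k,D_m)}-\nu_m^{(k,D)}\|\le2^{1-m}$. So by \eqref{e:norm} the Borel functions
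\[
u_m(y)=\big\|(\nu_m|D_m^y)^{(k)}-(\nu|D^y)^{(k)}\big\|
\]
satisfy $\int u_m\,d\lambda\le3\cdot2^{-m}$. Hence $u_m\to0$ almost everywhere. The sequence $\langle u_m\rangle$ belongs to $N$ and $x$ is random over $N$, so $u_m(x)\to0$.

Choose $m$ with $u_m(x)<\min\{\varepsilon,\nu(D^x)\}$. Then $\nu_m(D_m^x)>0$, and $(K_m,\nu_m,D_m)$ is the required stage.
\end{proof}

Enumerate the dense open sets in $N$ as $\{E_n:n\in\omega\}$, and the names in $N$ for elements of $\cC$ as $\{\dot g_n:n\in\omega\}$. We build stages $(K_n,\nu_n,D_n)$ and write $\rho_n=\nu_n|D_n^x$. The first stage comes from Claim \ref{c:start}. To pass from stage $n$ to stage $n+1$, use Claim \ref{c:step} with $E_n$, $\dot g_n$, $k=n$ and $\varepsilon=2^{-n-2}\|\rho_0\|$.

By Lemma \ref{l:limit}, the compact set $q=\bigcap_nD_n^x$ carries a smooth measure, and by \eqref{e:marginal} the mass of this measure is at least $\|\rho_0\|/2$. So $q$ is a condition below $p_0$. It is covered by finitely many members of each $E_n\cap N$, and therefore it is $N$-generic. It forces $\dot f_i\sqsubseteq_{n_i}x$ for all $i<r$, and $\dot g_n\sqsubseteq x$ for all $n$. This proves Lemma \ref{l:preserve}.
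\end{proof}

\subsection{The iteration}

Let $V$ satisfy $CH$, let $\langle\mathbb P_\alpha:\alpha\le\omega_2\rangle$ be the countable support iteration of $\Q$, and let $V_\alpha$ be the extension by $\mathbb P_\alpha$. The $\Q$-model is $V_{\omega_2}$. As $\Q$ is proper and has size $\mathfrak c$, the following standard facts apply (see \cite{Ab,Go}).

The forcing $\mathbb P_{\omega_2}$ has the $\omega_2$-chain condition, and $CH$ holds in $V_\alpha$ for $\alpha<\omega_2$. If $\alpha\le\omega_2$ has uncountable cofinality, then every real of $V_\alpha$ appears in an earlier model. For $\alpha<\beta$, the model $V_\beta$ is an extension of $V_\alpha$ by a countable support iteration of $\Q$.

\begin{lemma}\label{l:stayfull}
Let $\alpha\le\beta\le\omega_2$. Suppose that in $V_\alpha$ the set $A$ is $\mu$-full, where $\mu$ is a probability measure on a Polish space. Then $A$ is $\mu$-full in $V_\beta$.
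\end{lemma}

\begin{proof}
In $V_\alpha$ fix a Borel map $g$ on $2^\omega$ that sends $\lambda$ to $\mu$, and let $A'=g^{-1}(A)$. If $B$ is Borel and $\lambda(B)>0$, then the analytic set $g(B)$ has positive $\mu$-measure, so it meets $A$. Thus $A'$ is $\lambda$-full. By Lemma \ref{l:preserve} and Fact \ref{f:preserve} it is still $\lambda$-full in $V_\beta$. If a Borel set $B$ of $V_\beta$ has positive $\mu$-measure, then $g^{-1}(B)$ meets $A'$, so $B$ meets $A$.
\end{proof}

\begin{lemma}\label{l:catch}
In $V_{\omega_2}$, let $A^\xi\s2^\omega$ $(\xi<\omega_1)$ be $\lambda$-full. Then there are arbitrarily large $\alpha<\omega_2$ such that, for every $\xi$, the set $A^\xi\cap V_\alpha$ belongs to $V_\alpha$ and is $\lambda$-full there.
\end{lemma}

\begin{proof}
Work in $V$, and fix names $\dot A^\xi$ that are forced to be $\lambda$-full. For $\alpha<\omega_2$ choose $\omega_1$ many $\mathbb P_\alpha$-names that list the reals of $V_\alpha$. For each of these names and each $\xi$, choose a maximal antichain deciding whether the real belongs to $\dot A^\xi$. By the chain condition, all these antichains lie in $\mathbb P_{h(\alpha)}$ for some $h(\alpha)<\omega_2$. Using $CH$ in $V_\alpha$ and the chain condition again, we can increase $h(\alpha)$ so that the following is forced: each compact set of positive measure coded in $V_\alpha$ meets each $\dot A^\xi$ in a point of $V_{h(\alpha)}$.

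Let $\alpha$ have cofinality $\omega_1$ and be closed under $h$. Every real of $V_\alpha$ appears earlier. So $A^\xi\cap V_\alpha$ can be computed from the generic filter on $\mathbb P_\alpha$, and it meets every compact set of positive measure coded in $V_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reflection}]
We argue in $V_{\omega_2}$. By the isomorphism theorem for measures \cite[17.41]{Ke} we may assume that $Y=2^\omega$ and $\theta=\lambda$. Let $B\s T$ be a Borel set of positive measure. By Luzin's theorem it contains a compact set $T_0$ of positive measure on which $t\mapsto\mu_t$ is continuous. The set $K=\{\mu_t:t\in T_0\}$ is compact and carries the image $\rho$ of $\nu|T_0$, which is a nonzero smooth measure. It suffices to find $\mu\in K$ such that every $A\in\mathcal A$ is $\mu$-full.

By Lemma \ref{l:catch} choose $\alpha<\omega_2$ such that $K$ and $\rho$ are coded in $V_\alpha$, and for each $A\in\mathcal A$ the set $A\cap V_\alpha$ belongs to $V_\alpha$ and is $\lambda$-full there. Smoothness is absolute, so $K$ is a condition of $\Q$ in every $V_\beta$ with $\beta\ge\alpha$.

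Any condition of the rest of the iteration can be extended by putting $K$ at a coordinate beyond its support. By genericity, there is $\beta\ge\alpha$ such that the generic measure $\mu$ added over $V_\beta$ lies in $K$.

Let $A\in\mathcal A$. By Lemma \ref{l:stayfull}, the set $A\cap V_\alpha$ is $\lambda$-full in $V_\beta$. By Theorem \ref{t:onestep} it is $\mu$-full in $V_{\beta+1}$, and by Lemma \ref{l:stayfull} again it is $\mu$-full in $V_{\omega_2}$. Hence so is $A$.
\end{proof}

\section{Reflection of non-measurability}

Applying Theorem \ref{t:reflection} to two sets at once yields a converse of Fubini's theorem for arbitrary sets. All our applications use this form.

\begin{theorem}\label{t:nonmeas}
The following holds in the $\Q$-model. Let $\theta$ be an atomless probability measure on a Polish space $Y$, and let $(\mu_t)_{t\in T}$ be a $\theta$-smooth random measure whose first moment measure has the same null sets as $\theta$. Then a set $A\s Y$ is $\theta$-measurable if and only if it is $\mu_t$-measurable for almost every $t$. Likewise, $A$ is $\theta$-null if and only if it is $\mu_t$-null for almost every $t$.
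\end{theorem}

\begin{proof}
By assumption, a Borel set is $\theta$-null if and only if it is $\mu_t$-null for almost every $t$. This gives both forward implications.

Suppose that $A$ is not $\theta$-measurable. Let $H$ be a Borel hull of $A$ minus a Borel kernel of $A$. Then $\theta(H)>0$, and both $A\cup(Y\setminus H)$ and $(Y\setminus A)\cup(Y\setminus H)$ are $\theta$-full. The Borel set $B=\{t:\mu_t(H)>0\}$ has positive measure.

Let $Z\s T$ be any Borel null set. By Theorem \ref{t:reflection} there is $t\in B\setminus Z$ for which both sets above are $\mu_t$-full. Then $A\cap H$ and $H\setminus A$ both have outer $\mu_t$-measure $\mu_t(H)>0$, so $A$ is not $\mu_t$-measurable. This proves the first equivalence.

If $A$ is $\mu_t$-null for almost every $t$, then it is $\theta$-measurable by what we have just shown. Its Borel kernel is $\theta$-null by the first sentence of the proof, so $A$ is $\theta$-null.
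\end{proof}

\section{Singular measures that are consistently reflecting}

We can now answer Question \ref{q:2}.

\begin{theorem}\label{t:singular}
The following hold in the $\Q$-model.
\begin{enumerate}[label=(\arabic*)]
\item There is an atomless probability measure $\mu$, carried by a Lebesgue null Cantor set, such that a set $X\s\R$ is Lebesgue null (respectively, Lebesgue measurable) if and only if $X+t$ is $\mu$-null (respectively, $\mu$-measurable) for almost every $t$. In particular, $\mu$ is reflecting.
\item An atomless probability measure on $\R$ is reflecting if and only if its restriction to some Borel set of positive measure has absolutely continuous differences.
\end{enumerate}
\end{theorem}

We split the proof into three claims.

\subsection{Positive results}

\begin{claim}\label{c:translate}
In the $\Q$-model, every probability measure $\mu$ with absolutely continuous differences satisfies the two equivalences in (1).
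\end{claim}

\begin{proof}
Let $\mu_t(B)=\mu(B+t)$, where $t$ is distributed according to $\gamma$. The first moment measure of this random measure has an everywhere positive density. By Theorem \ref{t:nonmeas} it remains to check $\gamma$-smoothness.

Let $k\ge1$. The $(k+1)$-st moment measure is the law of $(y_0-t,\dots,y_k-t)$, where $(\bar y,t)$ has law $\mu^{k+1}\otimes\gamma$. Let $Z\s\R^{k+1}$ be a Lebesgue null Borel set. For Lebesgue almost every $v\in\R^k$ the set
\[
Z(v)=\{u\in\R:(u,u+v_1,\dots,u+v_k)\in Z\}
\]
is null. By the assumption on $\mu$, the set $Z(\Delta_k(\bar y))$ is null for $\mu^{k+1}$-almost every $\bar y$. For such $\bar y$, the set of $t$ with $y_0-t\in Z(\Delta_k(\bar y))$ is $\gamma$-null. So the moment measure vanishes on $Z$.
\end{proof}

\begin{claim}\label{c:riesz}
In $ZFC$ there is an atomless probability measure with absolutely continuous differences that is carried by a Lebesgue null Cantor set.
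\end{claim}

\begin{proof}
Let $\mu$ be the Riesz product on $\T$, that is, the weak limit of the measures with densities
\[
\prod_{j=1}^J\big(1+j^{-1/2}\cos(2\pi4^jx)\big).
\]
The squares of the coefficients $j^{-1/2}$ have a divergent sum, so $\mu$ is singular by Zygmund's theorem \cite[Chapter V, Section 7]{Zy}. If $n=\sum_j\epsilon_j4^j$ is a finite sum with $\epsilon_j\in\{-1,0,1\}$, then $\hat\mu(n)=\prod_j(j^{-1/2}/2)^{|\epsilon_j|}$. All other Fourier coefficients vanish. Hence, as $J\to\infty$, the $n$-th Fourier coefficient of
\[
g_J(x)=\prod_{j=1}^J\Big(1+\frac1{2j}\cos(2\pi4^jx)\Big)
\]
increases to $|\hat\mu(n)|^2$.

Let $\sigma_k$ be the image of $\mu^{k+1}$ in $\T^k$ under $\Delta_k$. By monotone convergence,
\[
\sum_{\bar n\in\Z^k}|\hat\sigma_k(\bar n)|^2=\sum_{n_0+\dots+n_k=0}\ \prod_{i=0}^k|\hat\mu(n_i)|^2=\lim_{J\to\infty}\int_0^1g_J^{k+1}\,dx.
\]
Put $u_j=(k+1)/(2j)$. We use $1+z\le e^z$, and $e^{uz}\le\cosh u+z\sinh u$ for $|z|\le1$. No nontrivial sum $\sum_j\epsilon_j4^j$ vanishes, so
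\begin{align*}
\int_0^1g_J^{k+1}\,dx&\le\int_0^1\prod_{j=1}^J\big(\cosh u_j+\sinh u_j\cos(2\pi4^jx)\big)\,dx\\
&=\prod_{j=1}^J\cosh u_j\le\exp\Big(\frac12\sum_{j=1}^\infty u_j^2\Big)<\infty.
\end{align*}
Thus $\sigma_k$ has a square integrable density. In particular $\sigma_1(\{0\})=0$, so $\mu$ is atomless.

Regard $\mu$ as a measure on $[0,1)\s\R$. Null subsets of $\R^k$ have null images in $\T^k$, so $\mu$ has absolutely continuous differences. The same is true of its normalized restriction to a compact Lebesgue null set of positive $\mu$-measure. The support of this restriction is nonempty, compact, perfect and null, so it is a Cantor set.
\end{proof}

These two claims prove (1). They also prove the `if' part of (2), since a measure is reflecting whenever a normalized restriction of it is.

\subsection{Negative results}

\begin{claim}\label{c:necessary}
In the $\Q$-model, if an atomless probability measure $\mu$ is reflecting, then $\mu|E$ has absolutely continuous differences for some Borel set $E$ with $\mu(E)>0$.
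\end{claim}

\begin{proof}
For $k\ge1$ let $Z_k\s\R^k$ be a Lebesgue null Borel set that carries the singular part of the image of $\mu^{k+1}$ under $\Delta_k$. Then $N_k=\Delta_k^{-1}(Z_k)$ is Lebesgue null, and it is invariant under adding the same number to all coordinates. Choose $\alpha<\omega_2$ such that the sequence $\langle N_k\rangle$ is coded in $V_\alpha$.

Work in $V_\alpha$, where $CH$ holds. List the Borel sets of positive Lebesgue measure as $\{B_\eta:\eta<\omega_1\}$. Build an increasing chain of countable elementary submodels $M_\eta$, each containing $\langle N_k\rangle$ and the points $s_\zeta$ for $\zeta<\eta$. Pick $s_\eta\in B_\eta$ outside every Lebesgue null Borel set in $M_\eta$. The set $S=\{s_\eta:\eta<\omega_1\}$ has full outer measure.

No tuple of distinct points of $S$ lies in $N_k$. To see this, substitute the points into $N_k$ one at a time, in the increasing order of their indices. By Fubini's theorem, each section obtained is null and belongs to the model of the next point, so the last point avoids the last section.

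Return to $V_{\omega_2}$. By Lemma \ref{l:stayfull} the set $S$ is still not null, so $\mu^*(S+t)>0$ for some $t$. Let $E$ be a Borel hull of $S+t$ for $\mu$, and let $\mu'=\mu|E$. By Lemma \ref{l:product}, the set $(S+t)^{k+1}$ is full for $(\mu')^{k+1}$. It meets $N_k$ only in tuples with a repeated coordinate, and these form a null set because $\mu'$ is atomless. Hence $(\mu')^{k+1}(N_k)=0$.

So the image of $(\mu')^{k+1}$ under $\Delta_k$ vanishes on $Z_k$, and it is dominated by the image of $\mu^{k+1}$. Therefore it is absolutely continuous.
\end{proof}

This gives the `only if' part of (2), and Theorem \ref{t:singular} is proved.

\begin{remark}
No atomless singular measure is reflecting under $CH$. So the existence of such a measure is independent of $ZFC$, and $\mathfrak c=\omega_2$ in the $\Q$-model.
\end{remark}

\section{Relation to perfectly null sets}\label{s:perfect}

Every nonempty perfect set $P\s2^\omega$ carries a canonical atomless probability measure $\mu_P$, which divides the mass equally at each splitting node of the tree of $P$. Korch and Weiss \cite{KW} call a set \emph{perfectly null} if it is $\mu_P$-null for every $P$. A \emph{universally null} set, that is, a set that is null for every atomless measure, is perfectly null. They left open whether the two classes coincide.

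We show that this is independent of $ZFC$. The next theorem is the measure counterpart of the results of \cite{Ba} on perfectly meager sets, and of \cite[Section 11]{EP} on the property of Baire in the restricted sense.

\begin{theorem}
In the $\Q$-model every perfectly null set is universally null. Moreover, a set that is $\mu_P$-measurable for every nonempty perfect $P\s2^\omega$ is universally measurable.
\end{theorem}

\begin{proof}
Let $\theta$ be an atomless probability measure on $2^\omega$. By Theorem \ref{t:nonmeas}, it is enough to find a $\theta$-smooth random measure with first moment measure $\theta$ that is almost surely of the form $\mu_P$. (Atoms do not affect measurability.) We use a multiplicative cascade.

For $s\in2^{<\omega}$ let $p_s(i)=\theta[s^\frown i]/\theta[s]$, with $p_s(i)=1/2$ if $\theta[s]=0$. Choose vectors $\xi_s$ independently as follows. With probability $2\min_ip_s(i)$ let $\xi_s=(1/2,1/2)$. Otherwise let $\xi_s$ be $(1,0)$ or $(0,1)$, with the $1$ at the larger coordinate of $p_s$. Then $\mathbb E\,\xi_s=p_s$. Define
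\[
\mu_\xi[s]=\prod_{l<|s|}\xi_{s\rs l}(s(l)).
\]
By independence $\mathbb E\,\mu_\xi[s]=\theta[s]$, so the first moment measure is $\theta$.

Next we check that $\mu_\xi$ is almost surely atomless. We have
\[
\mathbb E\,\xi_s(i)^2=p_s(i)-\tfrac12\min_jp_s(j)\le p_s(i)\,\frac{1+p_s(i)}2.
\]
Writing $\pi_l(x)=p_{x\rs l}(x(l))$, we get
\[
\mathbb E\sum_{|s|=n}\mu_\xi[s]^2\le\int\prod_{l<n}\frac{1+\pi_l(x)}2\,d\theta(x).
\]
For $\theta$-almost every $x$ all the $\pi_l(x)$ are positive, while their product is $\theta(\{x\})=0$. So $\sum_l(1-\pi_l(x))=\infty$, and the integral tends to $0$ by dominated convergence. Thus $\mu_\xi$ is almost surely atomless. In that case its support $P$ is perfect and $\mu_\xi=\mu_P$.

Finally, let $s_1,\dots,s_k$ be distinct sequences of the same length. The variables $\xi_s$ attached to the subtrees above the $s_i$ are independent of one another and of the lower levels. So on $[s_1]\times\dots\times[s_k]$ the $k$-th moment measure is a constant multiple of $\theta^k$. Countably many such boxes cover the tuples with distinct coordinates. The other tuples are null for the moment measure, since $\mu_\xi$ is almost surely atomless. Hence the random measure is $\theta$-smooth.
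\end{proof}

The other half of the independence is much easier.

\begin{ex}
Under $CH$ there is a perfectly null set that is not universally null.
\end{ex}

\begin{proof}
Let $\theta$ be the product measure on $2^\omega$ with weights $(1/3,2/3)$. For perfect $P$, the ratios $\mu_P[x\rs n]/\theta[x\rs n]$ converge $\theta$-almost everywhere to the density of the absolutely continuous part of $\mu_P$. At each step the ratio is multiplied by $0$, $3/4$, $3/2$ or $3$, so a finite limit must be $0$. Thus $\mu_P$ is singular to $\theta$.

Under $CH$ there is an uncountable set that meets every $\theta$-null set in a countable set. It is not $\theta$-null, but it is $\mu_P$-null for every $P$.
\end{proof}

\section{Concluding remarks}\label{s:concluding}

Theorem \ref{t:nonmeas} also strengthens the theorem of Ros\l anowski and Shelah \cite{RS}, by replacing continuous functions with entire ones. Entire functions appear in category results of a similar kind in the work of Burke \cite{Bu}. An entire function is called \emph{real} if it maps $\R$ into $\R$.

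\begin{theorem}
In the $\Q$-model, a function $F:\R^2\to\R$ is Lebesgue measurable provided that $s\mapsto F(s,h(s))$ is Lebesgue measurable for every real entire function $h$.
\end{theorem}

\begin{proof}
Let $a_0,a_1,\dots$ be independent, where $a_0$ has law $\gamma$ and the others are uniform on $[-1,1]$. Put $h_a(s)=\sum_na_ns^n/n!$, and let $\mu_a$ be the image of $\gamma$ under $s\mapsto(s,h_a(s))$.

Fix distinct reals $s_1,\dots,s_k$ and the values of $a_n$ for $n\ge k$. Then $(h_a(s_1),\dots,h_a(s_k))$ is an invertible affine image of $(a_0,\dots,a_{k-1})$, by the Vandermonde determinant. So it has an absolutely continuous law, which for $k=1$ has a positive density. By Fubini's theorem, $(\mu_a)$ is $\gamma^2$-smooth, and its first moment measure has the same null sets as $\gamma^2$.

The assumption on $F$ implies that each set $\{F>c\}$ is $\mu_a$-measurable for every $a$. By Theorem \ref{t:nonmeas} it is Lebesgue measurable.
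\end{proof}

\section{Open problems}\label{s:open}

The description of the reflecting measures in Theorem \ref{t:singular} is proved for one particular model. For the Cantor measure, Theorem \ref{t:cantor} shows that no other model can do better. We do not know whether this is always so.

\begin{question}
Is it provable in $ZFC$ that every atomless reflecting measure has a nonzero restriction with absolutely continuous differences?
\end{question}

Section \ref{s:cantor} uses that the support of the Cantor measure is a proper closed subset of $\T$ invariant under multiplication by $3$. So the following is a natural test case.

\begin{question}
Let $\mu$ be the law of a point of $[0,1]$ whose binary digits are independent and equal to $1$ with probability $1/3$. Is it provable in $ZFC$ that $\mu$ is not reflecting?
\end{question}

The last two questions concern the reflection principle itself.

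\begin{question}
Is the conclusion of Theorem \ref{t:reflection} consistent with $\mathfrak c>\omega_2$?
\end{question}

\begin{question}
Can the conclusion of Theorem \ref{t:reflection} hold together with the reflection of the non-Baire property into nowhere dense Cantor sets from \cite{EP}?
\end{question}

\end{document}
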